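\documentclass[10pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,a4wide,esint}
\usepackage[utf8]{inputenc}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Maz'ya's problem on the sphere and in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize a non-local perimeter among sets whose classical perimeter is
given. We prove that geodesic balls are optimal for every radial kernel, on
the sphere in all dimensions and in hyperbolic space in dimensions $n\geq3$.
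In the hyperbolic plane this is false. As a consequence, half-spaces have the
largest noise sensitivity among sets with the same Gaussian surface area.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be the sphere $\Sp^n$, the Euclidean space $\R^n$ or the hyperbolic
space $\Hy^n$, of curvature $\kappa=1,0,-1$ respectively. This paper is about
the problem
\begin{equation}\label{problem}
\max\left(P_K(E):=\int_E\int_{M\setminus E}K(d(x,y))\,dy\,dx\;:\;
P(E)=p,\ |E|<\infty\right).
\end{equation}
Here $d$ is the geodesic distance, $|E|$ is the volume of $E$, $P(E)$ is its
perimeter and $K\geq0$ is a measurable function. The main example of $P_K$ is
the fractional perimeter. If $K$ is the heat kernel, then $P_K(E)$ is the
amount of heat that $E$ has lost at a given time.

For the fractional perimeter in $\R^n$ the problem was posed by Maz'ya
\cite[Problem 1]{Maz}, and Di Castro, Novaga, Ruffini and Valdinoci
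\cite{DNRV} conjectured that the solutions are balls. Symmetrization does not
decide the question. Indeed, for a decreasing kernel it lowers both $P$ and
$P_K$, whereas in \eqref{problem} we want one of them small and the other
large.

We solve \eqref{problem} in the curved spaces, for all kernels at once. For
$0\leq r\leq\operatorname{diam}M$ set
\[
g_E(r):=\int_E\int\chi_{M\setminus E}(\exp_x rv)\,d\sigma(v)\,dx,
\]
where $\sigma$ is the uniform probability measure on the unit sphere of
$T_xM$. Thus $g_E(r)$ is the volume that leaves $E$ when each point moves a
distance $r$ in a random direction, and
\begin{equation}\label{polar}
P_K(E)=\int_0^{\operatorname{diam}M}g_E(r)\,K(r)\,P(B_r)\,dr .
\end{equation}

\begin{theorem}\label{mainthm}
Let $M=\Sp^n$ or $\R^n$ with $n\geq2$, or let $M=\Hy^n$ with $n\geq3$. If
$E\subset M$ has finite volume and the same perimeter as a geodesic ball $B$,
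then
\[
g_E(r)\leq g_B(r)\qquad\text{for every }r.
\]
In particular $P_K(E)\leq P_K(B)$ for every $K\geq0$. If $K>0$ almost
everywhere and $P_K(B)<\infty$, then $P_K(E)=P_K(B)$ only when $E$ is a
geodesic ball up to a null set.
\end{theorem}

Maz'ya's problem in $\R^n$ was solved very recently. The planar case is due to
Frank and Ivanisvili \cite{FI} and to Lin, Yang, Yang, Yuan and Zhang
\cite{LYYYZ}, and the case $n=3$ to Fan, Li and Zhang \cite{FLZ}. The general
case is proved in \cite{FILYYYZ} by slicing the set with parallel lines and
applying the isoperimetric inequality in the orthogonal hyperplane. That
argument uses the flat structure throughout, and we know of no earlier
solution on $\Sp^n$ or $\Hy^n$. These two cases are our contribution. We keep
$\R^n$ in the statement only because it requires no extra work.

The work closest to ours is \cite[Lemma 2.5]{DL}, where Deng and Luo prove
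that $g_E\leq g_B$ in $\R^3$. We take the following scheme from them: pass to
an extremal counterexample, bound $g_E'$ by comparison with spherical caps,
and insert the Euler--Lagrange equation into Willmore's inequality. Their
proof closes with a dilation, and it uses that in $\R^3$ the quantity $g_B(r)$
is affine in $P(B)$. Neither is available here. Instead we treat the value for
balls as a solution of a first order equation in the variables $(r,p)$, and
argue as in a comparison principle. In dimensions $n\geq4$ we replace
Willmore's inequality by a conformally invariant Sobolev inequality.

Letting the dimension of the sphere tend to infinity, we obtain a result for
the standard Gaussian measure. We denote the Gaussian perimeter by $P_\gamma$.

\begin{corollary}\label{gauss}
Let $X,Z$ be independent standard Gaussian vectors in $\R^d$, let
$r\in[0,\pi]$ and set $Y=X\cos r+Z\sin r$. If $A\subset\R^d$ satisfies
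$P_\gamma(A)\leq(2\pi)^{-1/2}e^{-a^2/2}$, then
\[
\mathbb{P}(X\in A,\ Y\notin A)\leq
\frac1{2\pi}\int_0^r\exp\Big(-\frac{a^2}{1+\cos t}\Big)\,dt .
\]
Equality holds for the half-space $\{x_1<a\}$.
\end{corollary}

The inequality of Pisier and Ledoux \cite{Pi,Le} bounds the same probability
by $(2\pi)^{-1/2}\,r\,P_\gamma(A)$. Among half-spaces it is an equality only
for $a=0$, while Corollary \ref{gauss} is sharp for all $a$ and $r$. The
corollary is a counterpart of Borell's theorem \cite{Bo}, by which half-spaces
minimize this probability at fixed measure when $r\leq\pi/2$.

Theorem \ref{mainthm} also gives an explicit bound at fixed volume. We write
$\sn t=\sin t,\,t,\,\sinh t$ and $\tn t=\tan t,\,t,\,\tanh t$ for
$\kappa=1,0,-1$, and $\omega_n$ for the volume of the unit ball of $\R^n$.

\begin{corollary}\label{volume}
Let $M$ be as in Theorem \ref{mainthm} and let $|E|=|B_R|$, where
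$R\leq\pi/2$ if $M=\Sp^n$. Suppose that $P_K(B_R)$ and
\[
C_K:=a_n\int_0^{2R}K(r)\tn(r/2)\sn^{n-1}(r)\,dr
\]
are finite, where $a_2=2\pi$ and $a_n=2\omega_{n-1}$ for $n\geq3$. If $E$ has
finite perimeter, then
\[
P_K(E)-P_K(B_R)\leq C_K\,\big(P(E)-P(B_R)\big).
\]
Hence, if $C_K<1$, balls are the only minimizers of $P-P_K$ with this volume.
\end{corollary}

On the sphere, for integrable $K$, the energy $P-P_K$ differs from
$P(E)+\int_E\int_EK$ by a multiple of $|E|$. So the corollary applies to the
Ohta--Kawasaki energy, studied on $\Sp^2$ in \cite{To}, and gives an explicit
range of couplings in which caps are optimal for all volumes. The limit of
$P-P_K$ on the sphere for concentrating kernels is studied in \cite{BBN}.

The hyperbolic plane is a true exception to Theorem \ref{mainthm}. Every
circle in $\Hy^2$ has curvature larger than one, while the sides of a strip
around a geodesic have curvature less than one. For this reason, given any
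$r>0$, a long piece of a suitable strip has a larger $g_E(r)$ than the disk of
the same perimeter. We verify this at the end of the paper.

\section{Proofs}

We set $m=n-1$ and denote by $|\Sp^m|$ the area of the unit $m$-sphere. All
sets are Borel and have finite volume. The reduced boundary of $E$ is
$\partial^*E$, its outer normal is $\nu$, and $H$ is the sum of the principal
curvatures, positive on small spheres. We use the isoperimetric inequality in
$M$ together with its equality case; see \cite{Mag,BDF,BDS}.

The measure $d\sigma\,dx$ on the unit tangent bundle is invariant under the
geodesic flow and under $v\mapsto-v$. Therefore
\[
g_E(r)=\frac12\int_M\int|\chi_E(x)-\chi_E(\exp_xrv)|\,d\sigma(v)\,dx ,
\]
and it follows that
\begin{equation}\label{basic}
g_E\leq\min\{|E|,|M\setminus E|\},\qquad
|g_E-g_F|\leq|E\Delta F|,\qquad
g_{E\cup F}\leq g_E+g_F .
\end{equation}
Approximating $\chi_E$ in $L^1$ by continuous functions, we see that $g_E$ is
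continuous, with $g_E(0)=0$. On the sphere $g_E=g_{M\setminus E}$, so there we
only need to consider balls of radius at most $\pi/2$.

Two functions describe the caps of $\Sp^m$. For $c\in[-1,1]$ and
$k=m\omega_m/(n\omega_n)$ let
\[
\beta(c):=1-2\sigma(\{v_1>c\})=2k\int_0^c(1-z^2)^{\frac m2-1}\,dz,\qquad
J(c):=\int_{\{v_1>c\}}v_1\,d\sigma=\frac km(1-c^2)^{\frac m2}.
\]
We put $J(c)=0$ for $c>1$. Define $I:[-1,1]\to\R$ by $I(\beta(c))=J(c)$. Then
$I'(\beta(c))=-c/2$, so $I$ is even, concave and decreasing on $[0,1]$. The
derivative of $y\mapsto I(\sqrt y)$ at $y=\beta(c)^2$ is $-c/(4\beta(c))$. For
$n\geq3$ the function $\beta$ is concave on $[0,1]$, and hence
\begin{equation}\label{concave}
y\mapsto I(\sqrt y)\ \text{ is concave and decreasing on $[0,1]$ when }n\geq3 .
\end{equation}

For $x\in M$ and $0<t<\operatorname{diam}M$ define
\[
b_E(x,t):=1-2\int\chi_E(\exp_xtv)\,d\sigma(v),\qquad
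V_E(x,t):=\int\chi_E(\exp_xtv)\,v\,d\sigma(v).
\]

\begin{lemma}\label{derivative}
If $E$ has finite perimeter, then
\begin{equation}\label{formula}
g_E(r)=-\int_0^r\int_{\partial^*E}V_E(x,t)\cdot\nu(x)\,d\Ha^m(x)\,dt .
\end{equation}
Moreover $-V_E\cdot\nu\leq I(b_E)$. In particular $g_E(r)\leq J(0)\,r\,P(E)$.
\end{lemma}

\begin{proof}
Write $u=(1-b_E)/2$, so that $g_E(t)=|E|-\int_Eu(x,t)\,dx$. For
$f\in C_c^\infty(M)$ the invariance of $d\sigma\,dx$ gives
\[
\frac d{dt}\int_Mf(x)u(x,t)\,dx
=\frac d{dt}\int_E\int f(\exp_xtv)\,d\sigma\,dx
=-\int_M\nabla f(x)\cdot V_E(x,t)\,dx .
\]
Take $\eta\in C_c^\infty(0,\operatorname{diam}M)$ and let
$W=\int\eta(t)V_E(\cdot,t)\,dt$. This field is the integral of $\chi_E$
against a smooth, isometry invariant kernel of finite range. So it is smooth,
and it is bounded and integrable together with its gradient. The identity
above says that $\diver W=-\int\eta'(t)u(\cdot,t)\,dt$. Therefore
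\[
\int\eta'(t)g_E(t)\,dt=\int_E\diver W\,dx=\int_{\partial^*E}W\cdot\nu\,d\Ha^m ,
\]
which proves \eqref{formula}.

Now fix $x$ and $t$, let $A=\{v:\exp_xtv\in E\}$, and choose $c$ with
$\beta(c)=b_E(x,t)$. The cap $\{-v\cdot\nu>c\}$ has the same measure as $A$
and maximizes the integral of $-v\cdot\nu$ among such sets. Hence
$-V_E\cdot\nu\leq J(c)=I(b_E)$.
\end{proof}

Next we compute $g$ for balls. For $p>0$ define
\begin{equation}\label{profile}
h(p):=\left(\Big(\frac{|\Sp^m|}{p}\Big)^{2/m}-\kappa\right)_+^{1/2},\qquad
G(r,p):=p\int_0^rJ\big(h(p)\tn(t/2)\big)\,dt ,
\end{equation}
and let $G(r,0)=0$. If $p=P(B_\rho)=|\Sp^m|\sn^m\rho$, then $h(p)=1/\tn\rho$,
and $\partial B_\rho$ has mean curvature $mh(p)$. By the law of cosines, for
$x\in\partial B_\rho$ the point $\exp_xtv$ lies in $B_\rho$ exactly when
$-v\cdot\nu>h(p)\tn(t/2)$. Thus \eqref{formula} gives $g_{B_\rho}(r)=G(r,p)$,
and the inequality of Theorem \ref{mainthm} is contained in
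\begin{equation}\label{goal}
g_E(r)\leq G(r,P(E)).
\end{equation}

We need three properties of $G$. First, $G$ is continuous and $G(r,p)/p$ is
nondecreasing in $p$, because $h$ is nonincreasing. Second,
\begin{equation}\label{trivial}
G(r,p)=J(0)\,r\,p\quad\text{if }h(p)=0,\qquad
G(r,p)=|B_\rho|\quad\text{if }h(p)\tn(r/2)\geq1 ,
\end{equation}
since the last condition means that $r\geq2\rho$. Third, if
$c=h(p)\tn(r/2)\in(0,1)$, then
\begin{equation}\label{partials}
\partial_rG=p\,J(c),\qquad\partial_pG=\frac{\beta(c)}{m\,h(p)} .
\end{equation}
To check the second formula, let $\tau=\tn(t/2)$. From
$p\,h'=-(h^2+\kappa)/(mh)$ and $2\,d\tau/dt=1+\kappa\tau^2$ we get
\[
\partial_p\big(pJ(h\tau)\big)
=\frac km(1-h^2\tau^2)^{\frac m2-1}(1+\kappa\tau^2)
=\frac1{mh}\,\partial_t\beta(h\tau),
\]
and we integrate over $(0,r)$. By \eqref{partials}, $G$ solves
$\partial_rG=p\,I(mh(p)\,\partial_pG)$, which is the equation referred to in
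the introduction.

We also use the regularity theory for almost minimizers of the perimeter.

\begin{theorem}[\cite{Ta}; see also \cite{Mag}]\label{regularity}
Suppose that $E\subset M$ has finite perimeter and that, for some $\Lambda$,
$P(E)\leq P(F)+\Lambda|E\Delta F|$ for all $F$. Then $\Sigma=\partial^*E$ is a
$C^{1,\alpha}$ hypersurface for some $\alpha>0$. The set
$\overline\Sigma\setminus\Sigma$ is closed, is empty for $n\leq7$, and has
Hausdorff dimension at most $n-8$ otherwise. Moreover there are $C,t_0>0$ such
that
\begin{equation}\label{density}
C^{-1}t^m\leq\Ha^m(\Sigma\cap B_t(x))\leq Ct^m
\qquad\text{for }x\in\overline\Sigma,\ t<t_0 .
\end{equation}
\end{theorem}

The result in \cite{Ta} is Euclidean, and it covers sets which minimize the
perimeter in balls of radius $t$ up to an error $Ct^n$. Our $E$ has this
property in conformal coordinates, where the perimeter has a smooth positive
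density. The constants are uniform because $M$ is homogeneous. Note that
\eqref{density} and $P(E)<\infty$ force $\overline\Sigma$ to be compact.

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm} in dimensions $n\leq3$}]
Until the last paragraph of this proof the dimension is arbitrary.

Let us first see that \eqref{goal} implies the rest of the theorem. The
inequality for $P_K$ follows from \eqref{polar}. If $K>0$ almost everywhere
and $P_K(E)=P_K(B_\rho)<\infty$, then $g_E=g_{B_\rho}$ everywhere by
continuity. At $r=2\rho$ this and \eqref{basic} give
$\min\{|E|,|M\setminus E|\}\geq|B_\rho|$. As $P(E)=P(B_\rho)$, the set $E$ is
isoperimetric, and so it is a ball.

Suppose now that \eqref{goal} fails for some set and some $r_0$. By continuity
we may assume that $0<r_0<\operatorname{diam}M$. Take $\eps>0$, then
$0<\delta<\min\{r_0,\eps/J(0)\}$ and a probability density
$\eta\in C_c^\infty(0,\delta)$. For $r\in[\delta,r_0]$ define
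\[
\bar g_E(r):=\int\eta(z)\,g_E(r-z)\,dz,\qquad
\Psi(r,p):=G(r,p)+\eps p(1+p).
\]
The function $\bar g_E$ satisfies \eqref{basic} and
$\bar g_E(r)\leq J(0)rP(E)$. Hence
\[
\theta:=\sup\left\{\frac{\bar g_E(r)}{\Psi(r,P(E))}\;:\;
r\in[\delta,r_0],\ 0<P(E)<\infty\right\}
\]
is finite. We fix $\eps$ and $\delta$ so small that $\theta>1$.

Consider a pair $(E,r)$ for which the quotient exceeds one, and let $p=P(E)$.
We claim that
\begin{equation}\label{range}
r>\delta,\qquad p\leq J(0)r_0/\eps,\qquad0<h(p)\tn(r/2)<1 .
\end{equation}
The first two bounds follow from $\eps p(1+p)<J(0)rp$. If $h(p)=0$, then
$\bar g_E(r)\leq G(r,p)$ by \eqref{trivial}. If $h(p)\tn(r/2)\geq1$, the same
is true, because the isoperimetric inequality gives
$\bar g_E(r)\leq\min\{|E|,|M\setminus E|\}\leq|B_\rho|$. This proves
\eqref{range}. Since $h(p)\to\infty$ as $p\to0$, it also follows that
$p\geq p_0$ for a fixed $p_0>0$, and so $|E|\geq\bar g_E(r)\geq\eps p_0$.

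\smallskip
\textbf{The supremum is attained.}
Let $(E_j,r_j)$ be a maximizing sequence with $r_j\to r$ and
$P(E_j)\to p_\infty$. On the sphere a subsequence converges in $L^1$ to a set
$E$ with $\bar g_E(r)=\theta\Psi(r,p_\infty)>0$ and $P(E)\leq p_\infty$. Then
$(E,r)$ is a maximizer.

Let $\kappa\leq0$. The volumes $|E_j|$ are bounded by the isoperimetric
inequality. Cover $M$ by unit balls with bounded overlap. If $E_j$ has volume
at most $s\leq|B_1|/2$ in each of them, then summing the relative
isoperimetric inequalities gives $\eps p_0\leq|E_j|\leq Cs^{1/n}P(E_j)$. So
$s$ cannot be small. After applying isometries and passing to a subsequence,
$E_j\to E$ in $L^1_{loc}$ with $0<|E|<\infty$, and
$|(E_j\Delta E)\cap B_{j+1}|\to0$. In particular
$|E_j\cap(B_{j+1}\setminus B_j)|\to0$. By the coarea formula there are
$R_j\in(j,j+1)$ such that $E_j'=E_j\cap B_{R_j}$ and
$E_j''=E_j\setminus B_{R_j}$ satisfy
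\[
P(E_j')+P(E_j'')\leq P(E_j)+o(1).
\]
We have $E_j'\to E$ in $L^1$, and we may assume that $P(E_j'')\to p''$. Then
$P(E)+p''\leq p_\infty$. As $\Psi(r,p)/p$ increases with $p$, the function
$\Psi(r,\cdot)$ is increasing and superadditive. Together with \eqref{basic}
this gives
\[
\theta\Psi(r,P(E))+\theta\Psi(r,p'')\leq\theta\Psi(r,p_\infty)
=\lim_j\bar g_{E_j}(r_j)\leq\bar g_E(r)+\theta\Psi(r,p'').
\]
So $(E,r)$ is a maximizer in this case too.

From now on we fix this pair and write $p=P(E)$, $\Sigma=\partial^*E$ and
$c=h(p)\tn(r/2)$. By \eqref{range} we have $r>\delta$ and $0<c<1$.

\smallskip
\textbf{Variation of the set.}
If $P(F)<p$, then
\[
\theta\eps\,(p-P(F))\leq\theta\Psi(r,p)-\theta\Psi(r,P(F))
\leq\bar g_E(r)-\bar g_F(r)\leq|E\Delta F| .
\]
Hence Theorem \ref{regularity} applies to $E$. In polar coordinates
$\bar g_F(r)=|F|-\int_F\int_FL$, where $L(x,y)=\eta(r-d)/P(B_d)$ with
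$d=d(x,y)$ is a smooth symmetric kernel. The first variation of $\bar g(r)$ at
$E$ along a vector field $X$ is therefore
$\int_\Sigma\bar b\,X\cdot\nu\,d\Ha^m$, where
\[
\bar b(x):=1-2\int_EL(x,y)\,dy=\int\eta(z)\,b_E(x,r-z)\,dz
\]
is smooth and $|\bar b|\leq1$. The set $E$ maximizes
$F\mapsto\bar g_F(r)-\theta\Psi(r,P(F))$. Using \eqref{partials} we obtain
\begin{equation}\label{euler}
\bar b=\lambda H\quad\text{on }\Sigma,\qquad
\lambda=\theta\,\partial_p\Psi(r,p)>\frac{\beta(c)}{m\,h(p)} .
\end{equation}
This holds at first in the weak sense, and then $\Sigma$ is smooth by elliptic
regularity.

\smallskip
\textbf{Variation of the distance.}
We have $\bar g_E\leq\theta\Psi(\cdot,p)$ on $[\delta,r]$, with equality at
$r$. Thus $\bar g_E'(r)\geq\theta pJ(c)$. On the other hand, Lemma
\ref{derivative} and the concavity of $I$ give
\[
\bar g_E'(r)\leq\int_\Sigma\int\eta(z)\,I(b_E(x,r-z))\,dz\,d\Ha^m(x)
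\leq\int_\Sigma I(\bar b)\,d\Ha^m .
\]
Since $\theta>1$ and $J(c)>0$, we conclude that
\begin{equation}\label{strict}
\fint_\Sigma I(\bar b)\,d\Ha^m>J(c).
\end{equation}

For $n\geq3$ the proof is complete once we know that
\begin{equation}\label{willmore}
\int_\Sigma\Big(\frac{H^2}{m^2}+\kappa\Big)\,d\Ha^m
\geq|\Sp^m|^{\frac2m}\,p^{1-\frac2m}.
\end{equation}
Indeed, \eqref{willmore} says that $\fint_\Sigma H^2\geq m^2h(p)^2$. By
\eqref{euler} it implies $\fint_\Sigma\bar b^2\geq\beta(c)^2$. Then
\eqref{concave} and Jensen's inequality give
\[
\fint_\Sigma I(\bar b)\,d\Ha^m\leq
I\bigg(\Big(\fint_\Sigma\bar b^2\,d\Ha^m\Big)^{1/2}\bigg)
\leq I(\beta(c))=J(c),
\]
contrary to \eqref{strict}.

\smallskip
\textbf{Conclusion for $n\leq3$.}
If $n=3$, then $\Sigma$ is a smooth closed surface and \eqref{willmore} reads
$\int_\Sigma(H^2/4+\kappa)\geq4\pi$. This is Willmore's inequality, which
holds in all three spaces because the integral is conformally invariant
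\cite{Wi}. If $n=2$, then $\kappa\geq0$ by assumption. A component $\Gamma$ of
$\Sigma$ is a smooth simple closed curve of length $\ell\leq p$, which bounds
a disk of some area $s$. The Gauss--Bonnet formula and the isoperimetric
inequality $\ell^2\geq s(4\pi-\kappa s)$ yield
\[
\Big(\int_\Gamma H\,d\Ha^1\Big)^2=(2\pi-\kappa s)^2
\geq4\pi^2-\kappa\ell^2\geq4\pi^2-\kappa p^2=p^2h(p)^2 .
\]
So $\fint_\Sigma|H|\geq h(p)$, and \eqref{euler} gives
$\fint_\Sigma|\bar b|\geq\beta(c)$. As $I$ is even, concave and decreasing on
$[0,1]$, this again contradicts \eqref{strict}.
\end{proof}

In dimensions $n\geq4$ it remains to establish \eqref{willmore}. Its left side
is no longer conformally invariant, and $\Sigma$ may be singular. We deal with
both difficulties by inserting a test function. For a smooth oriented
hypersurface $\Sigma\subset M$ of dimension $m\geq3$ define
\[
Q(f):=\int_\Sigma\frac4{m(m-2)}|\nabla f|^2
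+\Big(\frac{H^2}{m^2}+\kappa\Big)f^2\,d\Ha^m ,
\]
and let $2^*=2m/(m-2)$.

We recall Aubin's existence criterion \cite{Au}; see also
\cite[Lemma 1.2]{BN} for the argument and \cite{Tr} for the regularity. Let
$\Omega$ be a compact connected Riemannian $m$-manifold with nonempty smooth
boundary, and let $U\geq0$ be smooth on $\Omega$. The number
\[
Y=\inf\left\{\int_\Omega\frac4{m(m-2)}|\nabla f|^2+Uf^2\;:\;
f\in H_0^1(\Omega),\ \|f\|_{2^*}=1\right\}
\]
is positive. If $Y<|\Sp^m|^{2/m}$, then $Y$ is attained by a function which is
smooth and positive in the interior and vanishes continuously on
$\partial\Omega$.

In the next lemma we apply the Alexandrov--Bakelman--Pucci method to such a
minimizer. The use of this method for isoperimetric inequalities goes back to
Cabr\'e \cite{Ca}, and the version for submanifolds is due to Brendle
\cite{Br}. The weight on the target has the Sobolev extremal density as its
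marginal, in the spirit of the transport proof in \cite{CNV}.

\begin{lemma}\label{sobolev}
Let $\Sigma\subset\R^{m+1}$ be a smooth oriented hypersurface with $m\geq3$,
not necessarily complete. Every Lipschitz function $f$ with compact support in
$\Sigma$ satisfies
\begin{equation}\label{sobineq}
Q(f)\geq|\Sp^m|^{\frac2m}\,\|f\|_{2^*}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $2/2^*<1$, it is enough to treat each component of $\Sigma$. Points have
zero capacity, so we may remove a point from a compact component. Thus we may
assume that $f$ is supported in a compact connected domain $\Omega$ with
nonempty smooth boundary.

Define $Y$ as above with $U=H^2/m^2$, and suppose that $Y<|\Sp^m|^{2/m}$. A
multiple $f_0$ of the minimizer satisfies
\[
-\frac4{m(m-2)}\Delta f_0+\frac{H^2}{m^2}f_0=4f_0^{\frac{m+2}{m-2}},
\qquad Y=4\Big(\int_\Omega f_0^{2^*}\,d\Ha^m\Big)^{2/m}.
\]
Set $w=f_0^{2/(m-2)}$, $\varphi=1/(2w)$ and $q=1+|\nabla\varphi|^2$. Then
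$f_0^{2^*}=w^m$, and the equation becomes
\begin{equation}\label{phi}
\frac{\Delta\varphi}m=q\,w-\frac{H^2}{4m^2w}.
\end{equation}

The function $\varphi$ tends to $+\infty$ at $\partial\Omega$. So for each
$\xi\in\R^{m+1}$ the function $\varphi(x)-\xi\cdot x$ has an interior minimum
point $x$. At this point $\xi=\nabla\varphi(x)+t\nu(x)$ for some $t\in\R$, and
$D^2\varphi+tA\geq0$, where $A=D\nu$ is the second fundamental form. In other
words, the map $T(x,t)=\nabla\varphi(x)+t\nu(x)$ takes the set
$\{D^2\varphi+tA\geq0\}$ onto $\R^{m+1}$. On this set its Jacobian satisfies
\[
0\leq\det(D^2\varphi+tA)\leq\Big(\frac{\Delta\varphi+tH}m\Big)^m .
\]
Since $1+|T|^2=q+t^2$, the area formula gives
\begin{equation}\label{area}
\int_{\R^{m+1}}\frac{d\xi}{(1+|\xi|^2)^{m+\frac12}}
\leq\int_\Omega\int_\R\Big(\frac{\Delta\varphi+tH}m\Big)_+^m
\frac{dt}{(q+t^2)^{m+\frac12}}\,d\Ha^m .
\end{equation}

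Substitute $t=\sqrt q\,\sinh y$ and let $a=H/(2mw\sqrt q)$. By \eqref{phi},
\[
\frac{\Delta\varphi+tH}m=qw\,(1-a^2+2a\sinh y)
=qw\,\big(\cosh^2y-(\sinh y-a)^2\big).
\]
The inner integral in \eqref{area} thus equals $w^mN(a)$, where
\[
N(a):=\int_\R(1-z_a(y)^2)_+^m\,dy,\qquad z_a(y):=\frac{\sinh y-a}{\cosh y}.
\]
For $s>0$ the inequality $|z_a(y)|<\tanh s$ is equivalent to
\[
\sinh(y-s)<a\cosh s<\sinh(y+s).
\]
This describes an interval of length $2s$, whatever the value of $a$. By the
layer cake formula $N(a)=N(0)$.

Integrating first in the last variable, we find that the left side of
\eqref{area} equals
\[
N(0)\int_{\R^m}(1+|\xi'|^2)^{-m}\,d\xi'=N(0)\,2^{-m}|\Sp^m| .
\]
Hence $\int_\Omega w^m\geq2^{-m}|\Sp^m|$, that is, $Y\geq|\Sp^m|^{2/m}$. This
contradiction proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm} in dimensions $n\geq4$}]
Let $\Sigma$ be the reduced boundary of the maximizer constructed above. We
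have to prove \eqref{willmore}.

Denote by $\mathrm{Sc}$ the scalar curvature of $\Sigma$ and by $A^\circ$ the
trace-free part of its second fundamental form. By the Gauss equation,
\[
m(m-1)\,Q(f)=\int_\Sigma\frac{4(m-1)}{m-2}|\nabla f|^2+\mathrm{Sc}\,f^2\,d\Ha^m
+\int_\Sigma|A^\circ|^2f^2\,d\Ha^m .
\]
Multiply the metric of $M$ by $e^{2\psi}$ and $f$ by $e^{-(m-2)\psi/2}$. The
first integral is the quadratic form of the conformal Laplacian, so it does
not change. Neither does the second, since $|A^\circ|^2$ is multiplied by
$e^{-2\psi}$, nor does $\|f\|_{2^*}$. Now $\Hy^n$ is conformal to a Euclidean
ball, and $\Sp^n$ minus a point outside $\overline\Sigma$ is conformal to
$\R^n$. Therefore \eqref{sobineq} holds on $\Sigma$ for all three values of
$\kappa$.

By Theorem \ref{regularity} the set $S=\overline\Sigma\setminus\Sigma$ is
compact and $\Ha^{m-2}(S)=0$. Cover it by finitely many balls $B_{t_i}(x_i)$
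with $x_i\in S$ and $\sum_it_i^{m-2}<1/j$. Set
\[
f_j(x):=\min_i\,\min\big\{1,\,(d(x,x_i)/t_i-1)_+\big\},
\]
and $f_j=1$ if $S$ is empty. Then $f_j$ has compact support in $\Sigma$. For
large $j$, \eqref{density} gives
\[
\int_\Sigma|\nabla f_j|^2\,d\Ha^m\leq C\sum_it_i^{m-2}\to0,\qquad
\Ha^m(\Sigma\cap\{f_j\neq1\})\leq C\sum_it_i^m\to0 .
\]
The mean curvature is bounded by \eqref{euler}. So we may pass to the limit in
\eqref{sobineq} for $f_j$, and we obtain \eqref{willmore}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{gauss}}]
For $p>0$ let $\alpha(p)^2=2\log_+\big(1/(\sqrt{2\pi}\,p)\big)$ and
\[
\Gamma(p):=\frac p{\sqrt{2\pi}}\int_0^r
\exp\Big(-\frac{\alpha(p)^2}2\tan^2\frac t2\Big)\,dt,\qquad\Gamma(0):=0 .
\]
This function is continuous and nondecreasing. At $p=(2\pi)^{-1/2}e^{-a^2/2}$
it equals the bound in the statement. So it suffices to show that
$\mathbb{P}(X\in A,Y\notin A)\leq\Gamma(P_\gamma(A))$. A set of finite
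Gaussian perimeter can be approximated in measure and in perimeter by bounded
smooth sets. We may thus assume that $A$ is bounded and smooth, with
$p=P_\gamma(A)>0$.

Let $E_n=\{x\in\Sp^n:\sqrt n\,(x_1,\dots,x_d)\in A\}$. Choose $x$ uniformly in
$\Sp^n$ and $v$ uniformly in the unit sphere of $T_x\Sp^n$. The first $d$
coordinates of $\sqrt n\,x$ and $\sqrt n\,v$ converge jointly in law to
$(X,Z)$. Since $\exp_xrv=x\cos r+v\sin r$, it follows that
\[
\frac{g_{E_n}(r)}{|\Sp^n|}\to\mathbb{P}(X\in A,\ Y\notin A).
\]
The density $\gamma_n$ of $\sqrt n\,(x_1,\dots,x_d)$ converges locally
uniformly to the Gaussian density, so
\[
\frac{P(E_n)}{\sqrt n\,|\Sp^n|}
=\int_{\partial A}\Big(1-\frac{(y\cdot\nu)^2}n\Big)^{1/2}
\gamma_n(y)\,d\Ha^{d-1}(y)\to p .
\]
Moreover $|\Sp^{n-1}|/|\Sp^n|\sim\sqrt{n/(2\pi)}$ and
$J(0)\sim1/\sqrt{2\pi n}$. By \eqref{profile} we get
$n\,h(P(E_n))^2\to\alpha(p)^2$, and then $G(r,P(E_n))/|\Sp^n|\to\Gamma(p)$ by
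dominated convergence. The inequality now follows from \eqref{goal}. The same
limits hold when $A$ is a half-space. In that case each $E_n$ is a cap, and we
obtain equality.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{volume}}]
Fix $0<r<\operatorname{diam}M$. By \eqref{trivial} and \eqref{partials}, the
continuous function $G(r,\cdot)$ is piecewise $C^1$, with derivative
\[
\frac{\beta(\min\{h\tn(r/2),1\})}{mh}\quad\text{where }h>0,\qquad
\frac{kr}m\quad\text{where }h=0 .
\]
The second case occurs only on the sphere, where $r\leq2\tn(r/2)$. On $[0,1]$
we have $\beta(c)\leq2kc$ if $n\geq3$, by concavity. If $n=2$, then
$\beta(c)\leq c$ by convexity, and $2k<1$. In every case the derivative is at
most $a_n\tn(r/2)/(n\omega_n)$. As $P(E)\geq P(B_R)$, inequality \eqref{goal}
gives
\[
g_E(r)-g_{B_R}(r)\leq\frac{a_n}{n\omega_n}\tn(r/2)\,\big(P(E)-P(B_R)\big).
\]
We use this for $r<2R$. For $r\geq2R$ we have $g_E(r)\leq|E|=g_{B_R}(r)$.
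Inserting both bounds into \eqref{polar}, with $P(B_r)=n\omega_n\sn^mr$,
proves the estimate. If $C_K<1$, it shows that $P-P_K$ is larger for $E$ than
for $B_R$ unless $P(E)=P(B_R)$, that is, unless $E$ is a ball.
\end{proof}

We close with the counterexample in $\Hy^2$. Fix $r>0$ and $s>r/2$, and let
$E_\ell$ be the $s$-neighbourhood of a geodesic segment of length $\ell$. Let
$x\in\partial E_\ell$ have distance more than $r+s$ from both endpoints of the
segment, and let $t<r$. The signed distance $z$ from $\exp_xtv$ to the full
geodesic, positive on the side of $x$, satisfies
\[
\sinh z=\sinh s\cosh t+(v\cdot\nu)\cosh s\sinh t .
\]
As $t<2s$, we have $z>-s$. So $\exp_xtv\in E_\ell$ exactly when
$-v\cdot\nu>\tanh s\,\tanh(t/2)$. The remaining part of $\partial E_\ell$ has
bounded length, and \eqref{formula} yields
\[
\lim_{\ell\to\infty}\frac{g_{E_\ell}(r)}{P(E_\ell)}
=\int_0^rJ\big(\tanh s\,\tanh(t/2)\big)\,dt
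>\int_0^rJ\big(\tanh(t/2)\big)\,dt .
\]
Since $h>1$ in hyperbolic space, the last integral is at least $g_B(r)/P(B)$
for every disk $B$. Hence for large $\ell$ we have $g_{E_\ell}(r)>g_B(r)$,
where $B$ is the disk with $P(B)=P(E_\ell)$.

\end{document}
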